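\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Pcy}{\underline{\mathcal P}}
\newcommand{\Pco}{\overline{\mathcal P}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Cat}{\mathsf{Cat}}

\begin{document}

\title{A d\'ecalage approach to cyclic duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

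\begin{abstract}
B\"ohm and \c Stefan lifted Connes's cyclic duality to a functor from
distributive laws of monads, with coefficients, to distributive laws of
comonads, with coefficients. A short proof of their theorem is given: the dual
para-cyclic object is augmented by a coequalizer and then regarded as a
coefficient for the two d\'ecalage comonads. The resulting square commutes
strictly. The same argument gives the lifting in the opposite direction, whose
original formulation is shown to need a correction.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Cyclic (co)homology is computed from (co)simplicial objects which carry, in
each degree, an extra operator rotating the faces and degeneracies. If no
condition is put on the order of this operator, one speaks of
\emph{para-(co)cyclic objects}. When the operators are invertible, Connes's
\emph{cyclic duality} \cite{Co}, in the form given by Khalkhali and Rangipour
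\cite{KR}, turns para-cocyclic objects into para-cyclic ones and vice versa.

B\"ohm and \c Stefan \cite{BS1,BS2} obtained the para-cocyclic objects of Hopf
cyclic theory from two monads, a distributive law and two coefficient functors.
Such data form a category $\cA$, on which the construction is a functor
$\cZ^*$. Comonads give a category $\cB$ and a functor $\cZ_*$ to para-cyclic
objects. The main result of \cite{BS2}, Theorem 6.1, lifts cyclic duality along
$\cZ^*$ and $\cZ_*$. Its proof builds an object of $\cB$ on the
Eilenberg--Moore category of the composite monad, and verifies the axioms for
objects and morphisms by string computations. It then constructs a comparison
isomorphism and checks that this is para-cyclic and natural.

Our purpose is to prove the theorem without these steps. Every \emph{augmented}
para-cyclic object lies, functorially, in the image of $\cZ_*$, because the
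para-cyclic identities are exactly the axioms of a coefficient for the
d\'ecalage comonads. So it suffices to augment the cyclic dual, and one
coequalizer does that.

The closest earlier work is that of Garner, Lack and Slevin \cite{GLS}. They
describe a para-cyclic (in their terminology, duplicial) structure as a map
between the two d\'ecalages of Illusie \cite{Il}, and use this to explain why
the B\"ohm--\c Stefan construction yields such structures
\cite[\S\S2.3--2.4]{GLS}. The object part of Lemma \ref{lem:dec} is the
augmented form of their description, and the idea is theirs; we include the
short proof. What we add is its use as a functorial section, from which the
lifting theorem follows. Distributive laws arising from adjunctions are studied
in \cite{KKS}, and a geometric view of cyclic duality is given in \cite{BJK}.
We know of no earlier proof of the lifting theorem besides the original one.

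Section \ref{sec:def} recalls what is needed to state the theorem, and Section
\ref{sec:main} contains the whole proof. The theorem in \cite{BS2} has a second
assertion, from comonads to monads, which is deduced there by symmetry. That
symmetry also exchanges lax and oplax morphisms. We prove the symmetric
statement, and we prove the assertion as printed when the categories have
initial objects, as in the locally presentable setting proposed in \cite{BS2}.
Section \ref{sec:ex} shows that for arbitrary categories the printed assertion
is false.

Our lifting differs from the one evaluated on Hopf algebroids in
\cite[Section 7]{BS2}. For readers who need that particular functor, an
independent Appendix derives it from universal properties.

\medskip
{\bf Notation.}
Juxtaposition stands for horizontal composition and $\circ$ for vertical
composition, but we omit $\circ$ between (co)simplicial and (co)cyclic
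operators. The indices $x,y$ range over $\{l,r\}$. As in \cite{BS2},
categories are taken from a fixed 2-category $\Cat$, for instance all
categories in a universe or all locally presentable ones. We take $\Cat$ to be
closed under forming categories of augmented (co)simplicial objects, as these
examples are. The Appendix needs only the Eilenberg--Moore categories used in
\cite{BS2}. Limits and colimits are chosen once and for all. Numbered
references to \cite{BS2,GLS,KR} follow the arXiv versions.

\section{Distributive laws and para-(co)cyclic objects}\label{sec:def}

The definitions in this section are those of \cite{BS2}, written as equations.

\begin{definition}
An object $(T_l,T_r,\Phi,\sqcap,i,\sqcup,w)$ of $\cA$ consists of monads
$(T_x,m_x,u_x)$ on a category $\cM$, a distributive law
$\Phi:T_rT_l\to T_lT_r$ in the sense of \cite{Be}, functors
$\sqcap:\cM\to\cC$ and $\sqcup:\cD\to\cM$, and natural transformations
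$i:{\sqcap}T_l\to{\sqcap}T_r$ and $w:T_r{\sqcup}\to T_l{\sqcup}$, such that
\begin{align}
i\circ{\sqcap}m_l&={\sqcap}m_r\circ iT_r\circ{\sqcap}\Phi\circ iT_l,&
i\circ{\sqcap}u_l&={\sqcap}u_r,\label{Ai}\\
w\circ m_r{\sqcup}&=m_l{\sqcup}\circ T_lw\circ\Phi{\sqcup}\circ T_rw,&
w\circ u_r{\sqcup}&=u_l{\sqcup}.\label{Aw}
\end{align}
An object $(S_l,S_r,\Psi,\sqcap,i,\sqcup,w)$ of $\cB$ is the same structure on
the opposite categories. Thus $(S_x,\delta_x,e_x)$ are comonads,
$\Psi:S_lS_r\to S_rS_l$ is a distributive law, and
$i:{\sqcap}S_r\to{\sqcap}S_l$ and $w:S_l{\sqcup}\to S_r{\sqcup}$ satisfy
\begin{align}
{\sqcap}\delta_l\circ i&=iS_l\circ{\sqcap}\Psi\circ iS_r\circ{\sqcap}\delta_r,&
{\sqcap}e_l\circ i&={\sqcap}e_r,\label{Bi}\\
\delta_r{\sqcup}\circ w&=S_rw\circ\Psi{\sqcup}\circ S_lw\circ\delta_l{\sqcup},&
e_r{\sqcup}\circ w&=e_l{\sqcup}.\label{Bw}
\end{align}
\end{definition}

\begin{definition}
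A morphism $X\to X'$ in $\cA$ consists of functors $G:\cM'\to\cM$,
$\wedge:\cC'\to\cC$, $\vee:\cD'\to\cD$ and natural transformations
\[
q_x:T_xG\to GT'_x,\qquad \pi:{\sqcap}G\to{\wedge}{\sqcap'},\qquad
\omega:{\sqcup}{\vee}\to G{\sqcup'}.
\]
With the abbreviations $q_{xy}=q_xT'_y\circ T_xq_y$,
$\pi_x=\pi T'_x\circ{\sqcap}q_x$ and $\omega_x=q_x{\sqcup'}\circ T_x\omega$,
the axioms are
\begin{equation}\label{Amor}
\begin{gathered}
q_x\circ m_xG=Gm'_x\circ q_{xx},\qquad q_x\circ u_xG=Gu'_x,\\
q_{lr}\circ\Phi G=G\Phi'\circ q_{rl},\\
\pi_r\circ iG={\wedge}i'\circ\pi_l,\qquad
\omega_l\circ w{\vee}=Gw'\circ\omega_r.
\end{gathered}
\end{equation}
A morphism in $\cB$ consists of the same data, with $S$ in place of $T$,
subject to
\begin{equation}\label{Bmor}
\begin{gathered}
q_{xx}\circ\delta_xG=G\delta'_x\circ q_x,\qquad e_xG=Ge'_x\circ q_x,\\
q_{rl}\circ\Psi G=G\Psi'\circ q_{lr},\\
\pi_l\circ iG={\wedge}i'\circ\pi_r,\qquad
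\omega_r\circ w{\vee}=Gw'\circ\omega_l.
\end{gathered}
\end{equation}
In both categories, morphisms are composed by pasting.
\end{definition}

\begin{definition}
An object of $\Pcy$ is a simplicial object $Z_*$ in some functor category
$[\cD,\cC]$, with operators $t_n:Z_n\to Z_n$ such that
\begin{gather}
d_kt_n=t_{n-1}d_{k-1},\qquad s_kt_n=t_{n+1}s_{k-1}\qquad(1\le k\le n),
\label{P1}\\
s_0t_n=t_{n+1}t_{n+1}s_n\quad(n\ge0),\qquad d_0t_n=d_n\quad(n\ge1).\label{P2}
\end{gather}
A morphism $Z_*\to Z'_*$ is a triple $(\wedge,\vee,\xi_*)$, with functors
$\wedge$, $\vee$ as above and natural transformations
$\xi_n:Z_n{\vee}\to{\wedge}Z'_n$ commuting with all operators. Reversing the
operators, but not the $\xi_n$, defines the category $\Pco$ of para-cocyclic
objects.
\end{definition}

All these morphisms are \emph{lax}. Reversing the directions of $q_x$, $\pi$,
$\omega$ and $\xi_n$ gives \emph{oplax} morphisms, which we use only where this
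is said explicitly.

The following functors occur in the statement of the theorem; see
\cite[Theorem 1.10]{BS1} and \cite[Theorems 2.3 and 4.7]{BS2}. The functor
$\cZ_*:\cB\to\Pcy$ is given by $Z_n={\sqcap}S_l^{n+1}{\sqcup}$ and
\begin{equation}\label{Z}
\begin{gathered}
d_k={\sqcap}S_l^ke_lS_l^{n-k}{\sqcup},\qquad
s_k={\sqcap}S_l^k\delta_lS_l^{n-k}{\sqcup},\\
t_n=iS_l^n{\sqcup}\circ{\sqcap}\Psi^n{\sqcup}\circ{\sqcap}S_l^nw,\\
\xi_n=\pi (S'_l)^{n+1}{\sqcup'}\circ{\sqcap}q_l^{n+1}{\sqcup'}
\circ{\sqcap}S_l^{n+1}\omega,
\end{gathered}
\end{equation}
where $\Psi^n:S_l^nS_r\to S_rS_l^n$ and $q_l^n:S_l^nG\to G(S'_l)^n$ are the
iterates of $\Psi$ and $q_l$. The functor $\cZ^*:\cA\to\Pco$ is given by
$Z^n={\sqcap}T_l^{n+1}{\sqcup}$, by the same formula on morphisms, and by
\begin{gather*}
d^k={\sqcap}T_l^ku_lT_l^{n-k}{\sqcup},\qquad
s^k={\sqcap}T_l^km_lT_l^{n-k}{\sqcup},\\
t^n={\sqcap}T_l^nw\circ{\sqcap}\Phi^n{\sqcup}\circ iT_l^n{\sqcup}.
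\end{gather*}

Write $\cA^\times$ and $\cB^\times$ for the full subcategories where the
distributive law, $i$ and $w$ are invertible. They are sent to the full
subcategories $\Pco^\times$ and $\Pcy^\times$ where all operators $t$ are
invertible. \emph{Cyclic duality} $\widehat{(-)}:\Pco^\times\to\Pcy^\times$ is
defined by $\widehat Z_n=Z^n$ and
\begin{equation}\label{dual}
d_0=s^{n-1}t^n,\quad d_k=s^{k-1}\ \ (k\ge1),\quad s_k=d^k,\quad
t_n=(t^n)^{-1}.
\end{equation}
There is a similar functor $\widehat{(-)}:\Pcy^\times\to\Pco^\times$, which
also keeps the terms and inverts the operators $t$ \cite[Section 2]{KR}. Both
leave the triples $(\wedge,\vee,\xi)$ unchanged.

\section{The lifted duality functor}\label{sec:main}

Let $\cA_c^\times\subseteq\cA^\times$ and $\cB_e^\times\subseteq\cB^\times$ be
the full subcategories where $\cC$ has coequalizers and equalizers,
respectively.

\begin{theorem}\label{thm:main}
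{\rm(1)} There is a functor $F$ for which the square
\[
\xymatrix{
\cA_c^\times\ar[rr]^-{F}\ar[d]_-{\cZ^*}&&\cB^\times\ar[d]^-{\cZ_*}\\
\Pco^\times\ar[rr]_-{\widehat{(-)}}&&\Pcy^\times}
\]
commutes strictly.

{\rm(2)} There is a functor $F':\cE\to\cA^\times$ with
$\cZ^*F'=\widehat{\cZ_*(-)}$ in each of the following cases.
\begin{itemize}
\item[(a)] $\cE=\cB_e^\times$, and oplax morphisms are used throughout.
\item[(b)] $\cE$ has all objects of $\cB_e^\times$, and those morphisms whose
component $\wedge$ preserves equalizers.
\item[(c)] $\cE$ is the full subcategory of $\cB^\times$ where $\cC$ has an
initial object.
\end{itemize}
\end{theorem}

Part (1) is the first assertion of \cite[Theorem 6.1]{BS2}, with an equality in
place of a natural isomorphism, and (2a) is its mirror image. The second
assertion, as printed, concerns all lax morphisms of $\cB_e^\times$. It is
contained in (2c) when $\Cat$ consists of the locally presentable categories,
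and it fails in general by Example \ref{ex:counter}.

One lemma is needed. An \emph{augmentation} of an object $Z_*$ of $\Pcy$ is a
functor $Z_{-1}:\cD\to\cC$ with a natural transformation
$\varepsilon:Z_0\to Z_{-1}$ such that $\varepsilon d_0=\varepsilon d_1$. We
regard $\varepsilon$ as the face $d_0$ in degree $0$. The second identity in
\eqref{P2} then holds for $n=0$ too, since
\begin{equation}\label{aug}
\varepsilon t_0=\varepsilon t_0d_0s_0=\varepsilon d_1t_1s_0
=\varepsilon d_0t_1s_0=\varepsilon d_1s_0=\varepsilon.
\end{equation}
Augmented objects form a category $\Pcy_+$, whose morphisms have a further
component $\xi_{-1}$ commuting with the augmentations. Likewise $\Pco_+$ is the
category of para-cocyclic objects with a coaugmentation $Z^{-1}\to Z^0$.

\begin{lemma}\label{lem:dec}
There are functors $\Dec:\Pcy_+\to\cB$ and $\Dec:\Pco_+\to\cA$ such that
$\cZ_*\Dec$ and $\cZ^*\Dec$ are the functors forgetting degree $-1$. They send
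objects with invertible operators $t$ to $\cB^\times$ and $\cA^\times$,
respectively. The same holds with oplax morphisms.
\end{lemma}

\begin{proof}
Let $Z_*$ be an object of $\Pcy_+$, with terms $Z_n:\cD\to\cC$. Let $\Delta_+$
be the category of the ordinals $[n]=\{0<\dots<n\}$, $n\ge-1$, and put
$\cM=[\Delta_+^{op},\cC]$. The object $[0]$ is a monoid for the ordinal sum, so
$(-)+[0]$ and $[0]+(-)$ are monads on $\Delta_+$. As the sum is strictly
associative, the identity is a distributive law between them. Precomposition
gives the \emph{d\'ecalage} comonads
\[
S_lV=V((-)+[0]),\qquad S_rV=V([0]+(-))
\]
on $\cM$, with the identity as distributive law $\Psi$. Explicitly,
$(S_lV)_{n-1}=V_n=(S_rV)_{n-1}$ for $n\ge0$. The $k$th face and degeneracy are
$d_k,s_k$ in $S_lV$, and $d_{k+1},s_{k+1}$ in $S_rV$. In degree $n-1$ the
comonad structures are
\begin{equation}\label{dec}
\delta_l=s_n,\qquad e_l=d_n,\qquad \delta_r=s_0,\qquad e_r=d_0.
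\end{equation}

Put ${\sqcap}V=V_{-1}$, and let $i$ be the identity of
${\sqcap}S_rV=V_0={\sqcap}S_lV$. By \eqref{dec} with $n=0$, the axioms
\eqref{Bi} read $s_0=s_0$ and $d_0=d_0$. Put ${\sqcup}Y=Z_*Y$, and let
$w:S_l{\sqcup}\to S_r{\sqcup}$ be $t_n$ in degree $n-1$. The identities
\eqref{P1} say that $w$ commutes with faces and degeneracies. By \eqref{dec},
the axioms \eqref{Bw} in degree $n-1$ read
\[
s_0t_n=t_{n+1}t_{n+1}s_n,\qquad d_0t_n=d_n,
\]
and these are \eqref{P2} and \eqref{aug}. This defines an object $\Dec Z_*$ of
$\cB$. It lies in $\cB^\times$ if all $t_n$ are invertible.

For a morphism $(\wedge,\vee,\xi_*)$, let $G$ be composition with $\wedge$. It
commutes strictly with both comonads and their structure maps, and
${\sqcap}G={\wedge}{\sqcap'}$. So we may take identities for $q_l$, $q_r$ and
$\pi$, and the first four conditions in \eqref{Bmor} hold trivially. Put
$\omega=\xi_*$. In degree $n-1$ the last condition reads
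$\xi_n\circ t_n{\vee}={\wedge}t'_n\circ\xi_n$, which holds by assumption.
Identities and composition are preserved, because $\omega$ and $\xi_*$ are
pasted by the same rule.

Now evaluate \eqref{Z}. The functor ${\sqcap}S_l^k$ is evaluation in degree
$k-1$, and $S_l$ does not renumber faces or degeneracies. Hence
${\sqcap}S_l^{n+1}{\sqcup}=Z_n$, and by \eqref{dec} the first two formulae
return $d_k$ and $s_k$. The other two reduce to ${\sqcap}S_l^nw=t_n$ and
${\sqcap}S_l^{n+1}\omega=\xi_n$. Thus $\cZ_*\Dec$ is the forgetful functor.

For objects of $\Pco_+$, apply the construction to the opposite categories. For
their morphisms, and for oplax morphisms of either kind, use the same formulae.
In each case $q_l,q_r,\pi$ are identities, and the only non-trivial condition
says that $\omega=\xi$ commutes with the operators $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) For an object $X$ of $\cA_c^\times$, put $Z_*=\widehat{\cZ^*X}$ and let
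$\varepsilon:Z_0\to Z_{-1}$ be the pointwise coequalizer of
$d_0,d_1:Z_1\to Z_0$. A morphism $X\to X'$ gives a morphism
$(\wedge,\vee,\xi_*):Z_*\to Z'_*$. The composite
${\wedge}\varepsilon'\circ\xi_0$ coequalizes $d_0{\vee}$ and $d_1{\vee}$, whose
coequalizer is $\varepsilon{\vee}$. So there is a unique $\xi_{-1}$ with
\[
\xi_{-1}\circ\varepsilon{\vee}={\wedge}\varepsilon'\circ\xi_0.
\]
By uniqueness, this defines a functor $\cA_c^\times\to\Pcy_+$ lifting
$\widehat{\cZ^*(-)}$. By Lemma \ref{lem:dec}, its composite with $\Dec$ is the
required functor $F$.

(2) In the same way, it suffices to coaugment $Z^*=\widehat{\cZ_*X}$
functorially. In cases (a) and (b), let $Z^{-1}$ be the pointwise equalizer of
$d^0,d^1:Z^0\to Z^1$. The codomain of the required $\xi^{-1}$ is $Z^{-1}{\vee}$
in case (a) and ${\wedge}(Z')^{-1}$ in case (b). Each is an equalizer, so
$\xi^0$ induces a unique $\xi^{-1}$, and uniqueness gives functoriality. In
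case (c), let $Z^{-1}$ be constant at the initial object. The coaugmentation
and $\xi^{-1}$ are then the unique maps out of that object, and all required
equations hold automatically.
\end{proof}

\section{An example in the opposite direction}\label{sec:ex}

The method of Section \ref{sec:main} finds a lifting whenever there is one.

\begin{corollary}\label{cor}
A functor $K:\cE\to\Pco^\times$ is isomorphic to $\cZ^*F'$ for some
$F':\cE\to\cA^\times$ if and only if it lifts, up to isomorphism, to $\Pco_+$.
\end{corollary}

\begin{proof}
The condition is sufficient by Lemma \ref{lem:dec}. It is necessary because
$\cZ^*$ itself lifts to $\Pco_+$: put $Z^{-1}={\sqcap}{\sqcup}$ and
$\xi^{-1}=\pi{\sqcup'}\circ{\sqcap}\omega$. The map ${\sqcap}u_l{\sqcup}$
equalizes $d^0$ and $d^1$ by naturality of $u_l$, and it commutes with $\xi$
since $q_l\circ u_lG=Gu'_l$.
\end{proof}

\begin{example}\label{ex:counter}
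Suppose that $\Cat$ contains all small categories. We show that, with all lax
morphisms allowed, no functor $F':\cB_e^\times\to\cA^\times$ satisfies
$\cZ^*F'\cong\widehat{\cZ_*(-)}$.

Let $\cF$ be (a small version of) the category of finite sets, and $\cF_0$ its
full subcategory of non-empty sets. The sets
\[
Z_n=\{(g_0,\dots,g_n)\in(\mathbb Z/2)^{n+1}\mid g_0+\dots+g_n=1\}
\]
form a cyclic subset of the cyclic bar construction of $\mathbb Z/2$. Faces add
cyclically adjacent entries, degeneracies insert $0$, and $t_n$ rotates. Note
that $t_1$ has no fixed point. Augment $Z_*$ by a one-point set, and form
$\Dec Z_*$ with $\cC=\cF_0$ and with $\cD$ the terminal category.

Composing $\sqcap$ and $i$ with the inclusion $\cF_0\to\cF$ gives an object
$X'$. Composing them with the constant functor $\cF_0\to(\mathbb Z,\le)$ of
value $0$ gives an object $X$. Both lie in $\cB_e^\times$, since every poset
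has equalizers. For $m\le0$, let $\wedge_m:\cF\to(\mathbb Z,\le)$ be the
functor sending the empty set to $m$ and all other sets to $0$. With identities
as the remaining components, it defines a morphism $X\to X'$.

Suppose that $F'$ exists. Isomorphisms in $\Pco$ have invertible components, so
coaugmentations can be transported along them. By Corollary \ref{cor},
$\widehat{\cZ_*X}$ and $\widehat{\cZ_*X'}$ therefore have coaugmentations, with
domains $c\in\mathbb Z$ and $c'\in\cF$, and there is a morphism
$\xi^{-1}:c\to\wedge_mc'$ for every $m\le0$. The image $z$ of an element of
$c'$ would satisfy $t^1d^0z=d^1z=d^0z$, whereas $t^1=t_1^{-1}$ has no fixed
point. So $c'$ is empty. Hence $c\le m$ for every $m\le0$, which is impossible.
\end{example}

\appendix
\section{Back to Eilenberg--Moore algebras}

This appendix is not used above. It verifies the particular lifting of
\cite{BS2} by restricting each equation along units. The construction, and the
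split coequalizer argument in Step 2, are due to B\"ohm and \c Stefan. A
distributive law is characterized by its restriction along a unit also in
\cite{KKS}.

Fix an object $X$ of $\cA_c^\times$. A \emph{bimodule} is an object $N$ of
$\cM$ with $T_x$-algebra structures $a_x$ such that
$a_r\circ T_ra_l=a_l\circ T_la_r\circ\Phi N$. By Beck's theorem \cite{Be}, the
monad $T_l$ lifts to the monad $(N,a_r)\mapsto(T_lN,T_la_r\circ\Phi N)$ on
$T_r$-algebras, whose algebras form the category $\cN\cong\cM^{T_lT_r}$ of
bimodules. So the forgetful functor $\cN\to\cM^{T_r}$ has a left adjoint with
unit $u_l$; in particular $u_l$ is a map of $T_r$-algebras. Let $S_l$ be the
induced comonad on $\cN$. Exchanging $l$ and $r$ and inverting $\Phi,i,w$ gives
another object of $\cA_c^\times$, with the same bimodules. This symmetry yields
a second comonad $S_r$.

We omit forgetful functors and, where they are clear, the objects at which
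natural transformations are evaluated. Then $S_x=T_x$, $\delta_x=T_xu_x$ and
$e_x=a_x$, so that
\begin{equation}\label{rules}
e_x\circ u_x=1,\qquad \delta_x\circ u_x=u_x\circ u_x,\qquad
S_xf\circ u_x=u_x\circ f.
\end{equation}

\begin{theorem}
These comonads are part of an object $(S_l,S_r,\Psi,Q,\tilde\imath,P,\tilde w)$
of $\cB^\times$, depending functorially on $X$, whose image under $\cZ_*$ is
naturally isomorphic to $\widehat{\cZ^*X}$.
\end{theorem}

\begin{proof}
\emph{Step 1: free bimodules.} Give $P=T_l{\sqcup}$ the actions
\[
a_l=m_l{\sqcup},\qquad
a_r=w\circ m_r{\sqcup}\circ T_rw^{-1}=m_l{\sqcup}\circ T_lw\circ\Phi{\sqcup};
\]
the last equality is \eqref{Aw}. It is a bimodule: by the distributive law and
associativity, both sides of the condition equal
$m_l{\sqcup}\circ m_lT_l{\sqcup}\circ T_l^2w\circ T_l\Phi{\sqcup}\circ
\Phi T_l{\sqcup}$. The map $j=u_l{\sqcup}=w\circ u_r{\sqcup}$ exhibits $P$ both
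as a free $T_l$-algebra and as a free $T_r$-algebra on $\sqcup$.

Left adjoints compose. Hence $S_lS_rN$ and $S_rS_lN$ are both free bimodules on
the underlying object of $N$, and $S_lP$ and $S_rP$ are both free bimodules on
$\sqcup$. So there are unique natural isomorphisms of bimodules with
\begin{equation}\label{free}
\Psi\circ u_l\circ u_r=u_r\circ u_l,\qquad
\tilde w\circ u_l\circ j=u_r\circ j.
\end{equation}
They also satisfy
\begin{equation}\label{slide}
\Psi\circ T_lu_r=u_rT_l,\qquad \tilde w\circ T_lj=u_rP.
\end{equation}
Indeed, in each equation both sides are $T_l$-algebra maps out of a free
$T_l$-algebra, and they agree on its unit by \eqref{free}.

\emph{Step 2: the coequalizer.} Let $p:{\sqcap}N\to QN$ be the coequalizer of
${\sqcap}a_l$ and ${\sqcap}a_r\circ iN$. We claim that
\[
\kappa_x=p\circ{\sqcap}u_x:{\sqcap}N\to QS_xN
\]
is invertible. Precompose the pair defining $QS_rN$ with the isomorphism
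${\sqcap}\Phi N\circ iT_lN$. By naturality and \eqref{Ai}, it becomes the pair
$iN\circ{\sqcap}T_la_l$, $iN\circ{\sqcap}m_lN$. Thus $p\circ iN$ is a
coequalizer of ${\sqcap}T_la_l$ and ${\sqcap}m_lN$. So is ${\sqcap}a_l$, being
the image of a split coequalizer. Hence $p\circ iN=\kappa\circ{\sqcap}a_l$ with
$\kappa$ invertible, and precomposing with ${\sqcap}u_l$ gives
$\kappa=\kappa_r$. The claim for $\kappa_l$ follows by the symmetry, which does
not change $Q$. Put $\tilde\imath=\kappa_l\circ\kappa_r^{-1}$.

\emph{Step 3: the axioms.} By Steps 1 and 2, each axiom may be checked after
precomposition with the map in the middle column below. The last column follows
from \eqref{rules}, \eqref{free}, $\tilde\imath\circ\kappa_r=\kappa_l$ and
naturality of $p$.
\[
\begin{array}{l|l|l}
\text{axioms}&\text{precompose with}&\text{both sides become}\\ \hline
\Psi\text{ with }\delta_l,\ e_l&u_l\circ u_r&u_r\circ u_l\circ u_l,\quad u_r\\
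\Psi\text{ with }\delta_r,\ e_r&u_l\circ u_r&u_r\circ u_r\circ u_l,\quad u_l\\
\eqref{Bi}&\kappa_r&p\circ{\sqcap}(u_l\circ u_l),\quad p\\
\eqref{Bw}&u_l\circ j&u_r\circ u_r\circ j,\quad j
\end{array}
\]

\emph{Step 4: morphisms.} Take a morphism $X\to X'$. By the first three
equations in \eqref{Amor}, the actions $Ga_x\circ q_x$ lift $G$ to
$T'_x$-algebras and to bimodules. Keep $\wedge$ and $\vee$, and define the other
components by
\begin{equation}\label{mor}
\tilde q_x\circ u_x=Gu'_x,\qquad
\tilde\pi\circ p={\wedge}p'\circ\pi,\qquad
\tilde\omega\circ j=Gj'\circ\omega.
\end{equation}
The bimodule map $\tilde q_x$ exists by adjunction, and its underlying morphism
is $q_x$. The map $\tilde\pi$ exists because, by the fourth equation in
\eqref{Amor}, $\pi$ and $\pi_l$ intertwine the two parallel pairs. For
$\tilde\omega$ take $\omega_l$. Each $\omega_x$ is a $T_x$-algebra map, so
$\omega_l=Gw'\circ\omega_r\circ w^{-1}{\vee}$ respects both actions. The
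equations \eqref{mor} determine these maps and are stable under pasting, so
identities and composition are preserved. They also give
\begin{equation}\label{kappa}
\tilde\pi_x\circ\kappa_x={\wedge}\kappa'_x\circ\pi.
\end{equation}
Precompose the five conditions \eqref{Bmor} with $u_x$, $u_x$, $u_l\circ u_r$,
$\kappa_r$ and $u_l\circ j$. Their two sides become, respectively,
\[
G(u'_x\circ u'_x),\quad 1,\quad G(u'_r\circ u'_l),\quad
{\wedge}\kappa'_l\circ\pi,\quad G(u'_r\circ j')\circ\omega.
\]
Thus we have a functor $\cA_c^\times\to\cB^\times$.

\emph{Step 5: the comparison.} Consider the isomorphisms
\[
\tau_n=\kappa_lS_l^nP:{\sqcap}T_l^{n+1}{\sqcup}\to QS_l^{n+1}P.
\]
They are natural in $X$, by \eqref{kappa} and naturality of $\kappa_l$, since
$\tilde q_l$ and $\tilde\omega$ have underlying morphisms $q_l$ and $\omega_l$.
Naturality of $\kappa_l$ also gives $d_k\circ\tau_n=\tau_{n-1}\circ s^{k-1}$
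and $s_k\circ\tau_n=\tau_{n+1}\circ d^k$ for $k\ge1$. The latter holds for
$k=0$ by \eqref{rules}.

Put $h=T_l^nj:T_l^n{\sqcup}\to S_l^nP$. Then
$a_r\circ T_rh=T_l^nw\circ\Phi^n{\sqcup}$, so
$t^n={\sqcap}(a_r\circ T_rh)\circ i$. Since $u_l$ is a $T_r$-algebra map,
naturality of $i$ and the definition of $p$ give
\begin{align*}
\tau_n\circ t^n&=p\circ{\sqcap}a_r\circ i\circ{\sqcap}T_l(u_l\circ h)\\
&=p\circ{\sqcap}a_l\circ{\sqcap}T_l(u_l\circ h)=p\circ{\sqcap}T_l^{n+1}j.
\end{align*}
By \eqref{slide}, $\Psi^nP\circ S_l^n\tilde w\circ T_l^{n+1}j=u_r$. Therefore
\[
t_n\circ\tau_n\circ t^n=(\tilde\imath\circ\kappa_r)S_l^nP=\tau_n.
\]
Finally, $d_0=d_nt_n^{-1}$ in both para-cyclic objects. So $\tau$ respects all
operators in \eqref{dual}.
\end{proof}

After $T_r{\sqcup}$ is identified with $P$ by $w$, this is the functor of
\cite{BS2}: the maps written down there satisfy \eqref{free}, \eqref{mor} and
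$\tilde\imath\circ\kappa_r=\kappa_l$, and these equations determine them.

\end{document}
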